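\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Sh}{\mathcal{S}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\F}{\mathcal{F}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\begin{document}

\title{A short proof of the weak-$L^2$ bound for the quadratic Carleson operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Lie's theorem that the Carleson operator with quadratic phase is of weak type $(2,2)$. The argument works for phases of any fixed degree. It combines a reduction to a Haar shift with an additive notion of mass for tiles.
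\end{abstract}

\maketitle

\section{\bf Introduction}

Carleson \cite{Ca} answered a question of Luzin by showing that Fourier series of square integrable functions converge almost everywhere. The estimate behind this result is a weak $L^2$ bound for the supremum of the Hilbert transform over all linear modulations. Other proofs were given by Fefferman \cite{Fe} and by Lacey and Thiele \cite{LT}.

Stein asked whether polynomial modulations may be allowed. For phases without a linear term this was shown in \cite{St} and \cite{SW}. Lie settled the quadratic case in \cite{L1} and the case of arbitrary degree in \cite{L2}. Zorin-Kranich \cite{ZK} streamlined the argument and extended it to general kernels in all dimensions. Becker, van Doorn, Jamneshan, Srivastava and Thiele \cite{BDJST} carried it over to doubling metric measure spaces.

The purpose of this paper is to give a much shorter proof of the main theorem of \cite{L1}. Fix $d\ge2$, let $\Q$ be the space of real polynomials of degree at most $d$, and set
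\[
C_d^*f(x):=\sup_{Q\in\Q}\ \sup_{0<a<b<\infty}
\left|\int_{a<|x-y|<b}e^{iQ(y)}f(y)\,\frac{dy}{x-y}\right|.
\]

\begin{theorem}\label{main}
For all $f\in L^2(\R)$ and $\lambda>0$,
\[
|\{C_d^*f>\lambda\}|\lesssim_d\lambda^{-2}\|f\|_2^2 .
\]
\end{theorem}

Theorem 1 and Corollary 1 of \cite{L1} follow at once.

\begin{corollary}\label{cor}
Let $\TT=[-\frac12,\frac12]$. The operator defined on $1$-periodic functions by
\[
C_2f(x):=\sup_{\alpha,\beta\in\R}\left|\,\mathrm{p.v.}\!\int_{\TT}e^{i(\alpha y+\beta y^2)}f(x-y)\,\frac{dy}{y}\right|
\]
is of weak type $(2,2)$, and $\|C_2f\|_{L^p(\TT)}\lesssim_p\|f\|_{L^2(\TT)}$ for $1\le p<2$.
\end{corollary}

Indeed, $C_2f\le C_2^*(f\chi_{[-1,1]})$ on $\TT$, and $L^{2,\infty}(\TT)\subset L^p(\TT)$ for $p<2$.\footnote{If $f$ is merely in $L^2$, the same bound holds with the principal value replaced by the supremum over truncations.}

The simplest earlier proofs known to us are those of \cite{ZK} and \cite{BDJST}, which also give more general results. Even for the present statement they require nested tilings of the space of polynomials, a selection of many forests for each density, the removal of boundary layers from trees, and a long estimate for separated trees. Here no tiling is constructed, there is one forest for each level, trees have no boundary layers, and the estimate for separated trees takes one paragraph. The only substantial result that we quote is the $L^2$ boundedness of the Hardy--Littlewood maximal operator. In particular, Carleson's theorem is not assumed.

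Several ideas are borrowed. The general plan is Fefferman's \cite{Fe}, as adapted to polynomials by Lie. It includes the linearization, the splitting into a $TT^*$ part and forests, and the separation of trees by counting the dense tiles above a given tile. Measuring polynomials by seminorms attached to intervals, and using only a single-scale van der Corput bound, follows \cite{ZK} and \cite{SW}. The representation of the Hilbert kernel by Haar shifts is due to Petermichl \cite{Pe}. It was applied to the Carleson operator with linear phases in the preprint \cite{OA} on convergence in $L\log L$, where the dyadic operator is treated by entropy methods. What appears to be new is the additive mass of Section~\ref{ingr}, which merges Fefferman's density and his counting function into one quantity, together with the short treatment of the modulated shift that results.

\section{\bf Outline of the proof}

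The proof has two steps.

(A) \emph{Discretization.} By averaging over grids we replace the Hilbert kernel by a Haar shift. Every piece of the operator then lives on one dyadic interval, and for a fixed phase the sum over scales is a martingale.

(B) \emph{Selection.} After linearization, each point $x$ carries a polynomial $Q_x$. We place weights on the pairs $(I,Q)$ for which $Q_x$ is close to $Q$ on a sizeable part of $I$. The mass of a pair is the total weight found near it at its own scale and at larger scales. For fixed $x$, the mass of $(I,Q_x)$ increases as $I$ shrinks, and we group together the scales at which it is about $2^{-n}$.

Small mass forces small density, which gives a gain of $2^{-n/4}$. The first $O(n+1)$ scales of each group are handled by $TT^*$ (Proposition~\ref{p1}). At the remaining scales, a weight of at least $2^{-n-1}$ sits very close to $Q_x$. A second, disjoint cluster of that weight cannot be nearby, since the two weights would add up to $2^{-n}$ and the pair would belong to another group. So the clusters are far apart, and their contributions are almost orthogonal (Proposition~\ref{p2}).

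\section{\bf Notation}

Implicit constants depend only on $d$. Intervals are half open, $\hat I$ is the parent of a dyadic interval $I$, $\langle f\rangle_I$ is the average of $f$ over $I$, and $M$ is the Hardy--Littlewood maximal operator.

For $Q\in\Q$ define the seminorm $\|Q\|_I:=|I|\sup_I|Q'|$. Clearly
\begin{equation}\label{norm}
\|Q\|_J\le\frac{|J|}{|I|}\,\|Q\|_I\quad(J\subseteq I),
\qquad |Q(x)-Q(y)|\le\|Q\|_I\quad(x,y\in I).
\end{equation}

Let
\[
h:=\chi_{[0,\frac12)}-\chi_{[\frac12,1)},\qquad
k:=\chi_{[0,\frac14)}-\chi_{[\frac14,\frac34)}+\chi_{[\frac34,1)} .
\]
For $I=[c,c+\ell)$ put $h_I(x):=\ell^{-1/2}h((x-c)/\ell)$, and define $k_I$ in the same way. As $I$ runs over a dyadic grid, the Haar functions $h_I$ are orthonormal. So are the $k_I$, because $\sqrt2\,k_I$ is the difference of the Haar functions of the two halves of $I$. Note that $k_I$ is constant on each quarter of $I$.

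Fix $N\ge0$ and let $\D$ be the set of dyadic intervals in $[0,1)$ of length at least $2^{-N}$. The dyadic intervals in $[0,1)$ of length $2^{-N-1}$ are called \emph{atoms}. A \emph{string at $x$} is a set, possibly empty, of the form $\{I\in\D: x\in I,\ a\le|I|\le b\}$.

\section{\bf Discretization}\label{disc}

Our model operator is
\[
\Sh f(x):=\sup_{Q\in\Q}\ \sup_{S\text{ string at }x}\left|\sum_{I\in S}h_I(x)\int e^{iQ}fk_I\right| .
\]

\begin{theorem}\label{dyadic}
We have $|\{\Sh f>\lambda\}|\lesssim\lambda^{-2}\|f\|_{L^2[0,1)}^2$, uniformly in $N$.
\end{theorem}

\begin{proof}[Proof that Theorem~\ref{dyadic} implies Theorem~\ref{main}]
Fix an integer $m\ge1$. For $\theta\in[1,2]$ and $t\in[0,1]$, let $\Sh_{\theta,t}$ be the analogue of $\Sh$ for the grid
\[
\D_{\theta,t}:=\{\theta(2^mt+2^j[u,u+1)):\ u,j\in\Z,\ |j|\le m\}.
\]
Since $\Q$ is invariant under affine changes of variable, Theorem~\ref{dyadic} applies on each largest interval of this grid. Adding up, we find that $\Sh_{\theta,t}$ is of weak type $(2,2)$ on $\R$. Integrating the distribution function gives
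\begin{equation}\label{kolm}
\int_F\Sh_{\theta,t}f\lesssim|F|^{1/2}\|f\|_2\qquad\text{whenever }|F|<\infty .
\end{equation}

Let $\gamma(z):=\int h(u+z)k(u)\,du$. This function is odd, is bounded by $1$, vanishes outside $[-1,1]$, and satisfies
\[
\int_0^1\gamma=-\int_0^1k(u)\min(u,1-u)\,du=\frac18 .
\]
For $\ell=\theta2^j$ with $|j|\le m$, the shift $\theta2^mt$ is uniformly distributed modulo $\ell$, so
\[
\int_0^1\sum_{I\in\D_{\theta,t},\,|I|=\ell}h_I(x)k_I(y)\,dt=\frac1\ell\,\gamma\Big(\frac{x-y}{\ell}\Big).
\]
Let $a<b$ be powers of two in $[2^{-m},2^m]$. Summing over $a\le2^j<b$ and integrating against $d\theta/\theta$ turns the right side into $K_{a,b}(x-y)$, where
\[
K_{a,b}(z):=\int_a^b\gamma\Big(\frac z\ell\Big)\frac{d\ell}{\ell^2}=\frac1z\int_{|z|/b}^{|z|/a}\gamma .
\]
Taking the supremum over these $a,b$ and over $Q\in\Q$, we obtain
\[
U_mf(x):=\sup_{Q,a,b}\left|\int K_{a,b}(x-y)e^{iQ(y)}f(y)\,dy\right|
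\le\int_1^2\!\!\int_0^1\Sh_{\theta,t}f(x)\,dt\,\frac{d\theta}{\theta}.
\]
Thus $U_m$ satisfies \eqref{kolm}, and by monotone convergence so does $\sup_mU_m$. The properties of $\gamma$ give
\[
\Big|8K_{a,b}(z)-\frac1z\chi_{\{a<|z|<b\}}\Big|\le\frac8a\chi_{\{|z|\le a\}}+\frac8b\chi_{\{|z|\le b\}} .
\]
Rounding arbitrary truncation radii to powers of two costs $O(Mf)$. Hence $C_d^*f\lesssim Mf+\sup_mU_mf$, and $C_d^*$ satisfies \eqref{kolm} too. Take $F=\{C_d^*f>\lambda\}\cap[-R,R]$ and let $R\to\infty$.
\end{proof}

It remains to prove Theorem~\ref{dyadic}. Fix $f$ and $\lambda$. The function $\Sh f$ is constant on atoms, so $G:=\{\Sh f>\lambda\}$ is a union of atoms; we assume it is not empty. For $x\in G$ choose $Q_x\in\Q$ and a string $S(x)$ at $x$ such that
\[
\Big|\sum_{I\in S(x)}T_If(x)\Big|>\lambda,\qquad\text{where}\quad T_If(x):=h_I(x)\int e^{iQ_x}fk_I .
\]
These choices, and all later choices depending on $x$, are made constant on atoms. It suffices to find $G'\subseteq G$ with $|G'|\ge|G|/2$ and
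\begin{equation}\label{goal}
\int_{G'}\Big|\sum_{I\in S(x)}T_If(x)\Big|\,dx\lesssim|G|^{1/2}\|f\|_2 ,
\end{equation}
because the left side is at least $\lambda|G|/2$.

\section{\bf Interactions between tiles}

\subsection{The oscillatory estimate}

We include the proof of the following standard form of van der Corput's lemma (compare \cite{SW}).

\begin{lemma}\label{vdc}
If $L\subseteq I$ are intervals and $Q\in\Q$, then
$\big|\int_Le^{iQ}\big|\lesssim|I|\,\|Q\|_I^{-1/d}$.
\end{lemma}

\begin{proof}
Rescale so that $I=[0,1)$, and assume $\mu:=\|Q\|_I^{1/d}>0$. Let $X:=\{y\in[0,1]:|Q'(y)|\le\mu\}$. If $|X|>0$, then $X$ contains $d$ points at mutual distances at least $|X|/d$. Lagrange interpolation of $Q'$ at these points gives $\mu^d\lesssim\mu|X|^{1-d}$, that is, $|X|\lesssim1/\mu$. The set $L\setminus X$ is a union of $O(1)$ intervals on which $Q'$ is monotone and $|Q'|\ge\mu$. Integration by parts shows that each contributes $O(1/\mu)$.
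\end{proof}

If $J\subseteq I$ are dyadic, then $k_Ik_J$ is constant on each quarter of $J$. Therefore
\begin{equation}\label{pair}
|\langle e^{iQ}k_I,e^{i\tilde Q}k_J\rangle|\lesssim\Big(\frac{|J|}{|I|}\Big)^{1/2}\min\big(1,\|Q-\tilde Q\|_J^{-1/d}\big).
\end{equation}

\subsection{Tiles and nets}

A \emph{tile} is a pair $P=(I_P,Q_P)$ with $I_P\in\D$ and $Q_P\in\{Q_x:x\in G\}$. There are finitely many tiles. For $\rho>0$ write
\[
P\le_\rho P'\quad\Longleftrightarrow\quad I_P\subseteq I_{P'}\ \text{ and }\ \|Q_P-Q_{P'}\|_{I_P}\le\rho .
\]
By \eqref{norm} and the triangle inequality,
\begin{equation}\label{trans}
P\le_\rho P'\le_{\rho'}P''\quad\Longrightarrow\quad P\le_{\rho+\rho'}P''.
\end{equation}

Every family $\F$ of tiles contains a \emph{$\rho$-net}. By this we mean a subfamily $\F'$ such that
\begin{itemize}
\item each $P\in\F$ satisfies $P\le_\rho P'$ for some $P'\in\F'$;
\item no two distinct members of $\F'$ are related by $\le_\rho$.
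\end{itemize}
To find one, go through $\F$ in order of decreasing $|I_P|$, and keep $P$ unless $P\le_\rho P'$ for some $P'$ already kept. The second property holds because $\le_\rho$ is symmetric on tiles of equal length.

\section{\bf The main ingredients}\label{ingr}

For $n\ge0$ put $R_n:=2^{dn}$ and
\[
E_n(P):=\{x\in G\cap I_P:\ \|Q_x-Q_P\|_{I_P}\le R_n\}.
\]
Call $P$ \emph{$n$-dense} if $|E_n(P)|>8\cdot2^{-n/2}|I_P|$. Let $\Lambda_n$ be a $2R_n$-net in the family of $n$-dense tiles. If $E_n(P)$ meets $E_n(P')$ and $I_P\subseteq I_{P'}$, then $P\le_{2R_n}P'$. So the sets $E_n(P)$, $P\in\Lambda_n$, are disjoint, and
\begin{equation}\label{pack}
\sum_{P\in\Lambda_n}|I_P|\le\tfrac18\,2^{n/2}|G| .
\end{equation}

\begin{definition}
Let $\nu$ be the measure on the set of tiles given by
\[
\nu(\F):=\sum_{n\ge0}2^{-n}\,\#(\F\cap\Lambda_n).
\]
The {\bf mass} of $P$ at radius $\rho$ is
\[
A_\rho(P):=\nu\{P':P\le_\rho P'\}.
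\]
We call $P$ {\bf $n$-heavy} if $A_{3R_n}(P)\ge2^{-n}$, and {\bf $n$-light} otherwise.
\end{definition}

An $n$-heavy tile is $(n+1)$-heavy. Two further properties follow from \eqref{norm}, \eqref{trans} and the choice of $\Lambda_n$:
\begin{gather}
A_{\rho|J|/|I|}(J,Q)\ge A_\rho(I,Q)\qquad\text{if }J\subseteq I;\label{mono}\\
P\le_{R_n}P'\ \text{ and }\ P'\text{ is $n$-dense}\quad\Longrightarrow\quad P\text{ is $n$-heavy}.\label{heavy}
\end{gather}

Let $W(x):=\nu\{P:x\in I_P\}$. By \eqref{pack},
\[
\int W\le\frac{|G|}8\sum_{n\ge0}2^{-n/2}<\frac{|G|}2 .
\]
Hence the set
\[
G':=\{x\in G:W(x)<1\}
\]
has measure at least $|G|/2$. This is the set for which we prove \eqref{goal}.

\begin{definition}\label{forest}
An {\bf $n$-forest} consists of a family $\T$ of tiles, called tops, pairwise disjoint sets $E_\tau\subseteq G'$ for $\tau\in\T$, and a nonempty string $S''(x)$ at each $x\in\bigcup_\tau E_\tau$, with the following properties.
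\begin{enumerate}
\item[(F1)] If $x\in E_\tau$ and $I\in S''(x)$, then $(I,Q_x)$ is $n$-light and $(I,Q_x)\le_{2^{-n}}\tau$.
\item[(F2)] If $x\in E_\tau$, $I\in S''(x)$, $\sigma\in\T\setminus\{\tau\}$ and $I\subseteq I_\sigma$, then $\|Q_\tau-Q_\sigma\|_I>R_n$.
\item[(F3)] No point lies in $I_\tau$ for more than $2^{n+1}$ tops $\tau$.
\end{enumerate}
\end{definition}

The next two estimates are proved in Section~\ref{proofs}.

\begin{proposition}\label{p1}
For each $x\in G'$, let $S'(x)$ be a set of at most $s$ intervals $I\in\D$ such that $x\in I$ and $(I,Q_x)$ is $n$-light. Then
\[
\int_{G'}\Big|\sum_{I\in S'(x)}T_If(x)\Big|\,dx\lesssim s\,2^{-n/4}|G|^{1/2}\|f\|_2 .
\]
\end{proposition}

\begin{proposition}\label{p2}
For every $n$-forest,
\[
\sum_{\tau\in\T}\int_{E_\tau}\Big|\sum_{I\in S''(x)}T_If(x)\Big|^2dx\lesssim2^{-n/2}\|f\|_2^2 .
\]
\end{proposition}

\section{\bf Proof of the dyadic estimate}

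\subsection{Sorting the scales}

Let $x\in G'$ and $I\in S(x)$. The tile $(I,Q_x)$ is $0$-light, because its mass at any radius is at most $W(x)<1$. For large $n$ it is $n$-dense, because then $E_n(I,Q_x)=G\cap I$, which has positive measure. By \eqref{heavy} it is then $n$-heavy. Consequently $S(x)$ is the disjoint union of the sets
\[
S_n(x):=\{I\in S(x):(I,Q_x)\text{ is $n$-light and $(n+1)$-heavy}\},\qquad n\ge0 .
\]
By \eqref{mono}, heaviness persists as $I$ shrinks, so each $S_n(x)$ is a string.

Fix $n$ and put
\[
r:=2^{-n-1},\qquad s_n:=(d+1)(n+1)+2,
\]
so that $3R_{n+1}2^{-s_n}\le r$. Let $S_n'(x)$ consist of the $s_n$ largest intervals of $S_n(x)$, or of all of them if there are fewer. Let $S_n''(x)$ be the remaining string. If $I\in S_n''(x)$, then the ancestor of $I$ of length $2^{s_n}|I|$ belongs to $S_n(x)$, and it forms an $(n+1)$-heavy tile with $Q_x$. So \eqref{mono} gives
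\begin{equation}\label{conc}
A_r(I,Q_x)\ge r\qquad(I\in S''_n(x)).
\end{equation}

\subsection{Building the forest}

We claim that the nonempty strings $S_n''(x)$ form a single $n$-forest. For each $x\in G'$ with $S''_n(x)\neq\emptyset$, let $I_x$ be the largest interval of $S_n''(x)$. Let $\T$ be a $2r$-net in the family of tiles $(I_x,Q_x)$. Assign each such $x$ to one $\tau\in\T$ with $(I_x,Q_x)\le_{2r}\tau$, and let $E_\tau$ be the set of points assigned to $\tau$. Then (F1) holds by \eqref{norm}.

For $\tau\in\T$ let $B_\tau:=\{P:\tau\le_rP\}$. By \eqref{conc}, $\nu(B_\tau)\ge r$. Moreover,
\begin{equation}\label{disj}
B_\sigma\cap B_\tau=\emptyset\qquad\text{if $\sigma\ne\tau$ and $I_\sigma\cap I_\tau\neq\emptyset$.}
\end{equation}
Indeed, if $I_\sigma\subseteq I_\tau$, say, then a common element would give $\sigma\le_{2r}\tau$, which is impossible in a $2r$-net.

Suppose that (F2) fails for some $x,I,\tau,\sigma$. Then $(I,Q_x)\le_{R_n+2r}\tau$ and $(I,Q_x)\le_{R_n+2r}\sigma$. Since $R_n+3r\le3R_n$, it follows from \eqref{trans} and \eqref{disj} that
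\[
A_{3R_n}(I,Q_x)\ge\nu(B_\tau)+\nu(B_\sigma)\ge2r=2^{-n}.
\]
This is a contradiction, as $(I,Q_x)$ is $n$-light.

For (F3), suppose that the intervals of $q\ge1$ tops have a common point. The smallest of these intervals contains a point $x\in G'$. The $q$ corresponding sets $B_\tau$ are disjoint, and they consist of tiles $P$ with $x\in I_P$. Hence $qr\le W(x)<1$, that is, $q<2^{n+1}$.

\subsection{Conclusion}

Apply Proposition~\ref{p1} to $S'_n$. Apply Proposition~\ref{p2} and the Cauchy--Schwarz inequality to $S''_n$. The left side of \eqref{goal} is then at most a constant times
\[
\sum_{n\ge0}(s_n+1)\,2^{-n/4}|G|^{1/2}\|f\|_2\lesssim|G|^{1/2}\|f\|_2 .
\]
This proves Theorem~\ref{dyadic}, and with it Theorem~\ref{main}.\qed

\section{\bf Proofs of Propositions 1 and 2}\label{proofs}

Fix $n$. In both propositions the gain comes from the following lemma.

\begin{lemma}\label{light}
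For a tile $(I,Q)$, let $Z(I,Q)$ be the set of $x\in G$ for which there is $J\in\D$ such that
\[
x\in J\subseteq I,\qquad(J,Q_x)\text{ is $n$-light},\qquad\|Q_x-Q\|_J\le R_n .
\]
Then $|Z(I,Q)|\le16\cdot2^{-n/2}|I|$.
\end{lemma}

\begin{proof}
Partition $I$ into the maximal dyadic intervals $L\subseteq I$ such that $L$ is an atom or $(L,Q)$ is $n$-dense. Let $x\in Z(I,Q)\cap L$, with $J$ as in the statement. We cannot have $J\subseteq L$: an atom is too short, and in the dense case \eqref{heavy} would make $(J,Q_x)$ $n$-heavy. So $\hat L\subseteq J\subseteq I$, and therefore $x\in E_n(\hat L,Q)$. By maximality, $(\hat L,Q)$ is not $n$-dense. Thus $|Z(I,Q)\cap L|\le8\cdot2^{-n/2}|\hat L|$. Now sum over $L$.
\end{proof}

\begin{proof}[\bf Proof of Proposition~\ref{p1}]
Let $E(I):=\{x\in G':I\in S'(x)\}$, so that $\sum_I\chi_{E(I)}\le s\chi_{G}$. For a suitable $g$ with $|g|\le1$, the integral to be estimated equals $\int f\Phi$, where
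\[
\Phi(y):=\sum_{I\in\D}\int_{E(I)}g(x)h_I(x)e^{iQ_x(y)}k_I(y)\,dx .
\]
Expanding the square and using \eqref{pair}, we get
\[
\|\Phi\|_2^2\lesssim\sum_I\int_{E(I)}\bigg[\frac1{|I|}\sum_{J\subseteq I}\int_{E(J)}\min\big(1,\|Q_{x'}-Q_x\|_J^{-1/d}\big)\,dx'\bigg]dx .
\]
Fix $I$ and $x$. Each $x'\in I$ belongs to at most $s$ of the sets $E(J)$. If $x'\notin Z(I,Q_x)$, then $\|Q_{x'}-Q_x\|_J>R_n$ for all such $J\subseteq I$, and the integrand is at most $2^{-n}$. By Lemma~\ref{light}, the bracket is therefore at most $s(2^{-n}+16\cdot2^{-n/2})$. Hence $\|\Phi\|_2^2\lesssim s^22^{-n/2}|G|$, and the Cauchy--Schwarz inequality finishes the proof.
\end{proof}

We turn to Proposition~\ref{p2}, and fix an $n$-forest. For $\tau\in\T$ set
\[
\I_\tau:=\bigcup_{x\in E_\tau}S''(x),\qquad
c_{\tau,I}:=\int e^{iQ_\tau}fk_I,\qquad
f_\tau:=\sum_{I\in\I_\tau}c_{\tau,I}h_I,
\]
and define
\[
V_\tau(x):=\sum_{I\in S''(x)}c_{\tau,I}h_I(x)\qquad(x\in E_\tau).
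\]
By (F1), all intervals of $\I_\tau$ are contained in $I_\tau$. We first estimate a single tree.

\begin{lemma}\label{tree}
$\|V_\tau\|_{L^2(E_\tau)}^2\lesssim2^{-n/2}\|f_\tau\|_2^2$.
\end{lemma}

\begin{proof}
Let $x\in E_\tau$. Let $J_0$ be the largest interval of $S''(x)$, and let $J_1$ be the half of the smallest one that contains $x$. Since $S''(x)$ is a string contained in $\I_\tau$, we have $V_\tau(x)=\langle f_\tau\rangle_{J_1}-\langle f_\tau\rangle_{J_0}$. Hence
\[
|V_\tau(x)|\le3\max_{J\in S''(x)}\langle|f_\tau|\rangle_J .
\]
If $|V_\tau(x)|>3t$, then some $J\in S''(x)$ lies in one of the maximal intervals $I\in\D$ with $\langle|f_\tau|\rangle_I>t$. By (F1), $x\in Z(I,Q_\tau)$. These maximal intervals are disjoint subsets of $\{Mf_\tau>t\}$, so Lemma~\ref{light} gives
\[
|\{x\in E_\tau:|V_\tau(x)|>3t\}|\le16\cdot2^{-n/2}\,|\{Mf_\tau>t\}| .
\]
Integrate against $t\,dt$ and use the $L^2$ boundedness of $M$.
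\end{proof}

Next we show that different trees are almost orthogonal.

\begin{lemma}\label{bessel}
$\sum_{\tau\in\T}\|f_\tau\|_2^2\lesssim\|f\|_2^2$.
\end{lemma}

\begin{proof}
Put $F_\tau:=\sum_{I\in\I_\tau}\overline{c_{\tau,I}}\,k_I$, which is supported in $I_\tau$. By orthonormality,
\begin{equation}\label{sigma}
\Sigma:=\sum_\tau\|f_\tau\|_2^2=\sum_\tau\|F_\tau\|_2^2=\int f\sum_\tau e^{iQ_\tau}F_\tau .
\end{equation}
We claim that for $\sigma\neq\tau$,
\begin{equation}\label{sep}
|\langle e^{iQ_\tau}F_\tau,e^{iQ_\sigma}F_\sigma\rangle|\lesssim2^{-n}\int|F_\tau||F_\sigma| .
\end{equation}

We may assume that $I_\sigma\subseteq I_\tau$ and $\I_\sigma\ne\emptyset$. Partition $I_\sigma$ into the maximal dyadic intervals $L$ that contain no member of $\I_\sigma\cup\I_\tau$. For each such $L$, the parent $\hat L$ lies in $I_\sigma$ and contains a member $J$ of $\I_\sigma\cup\I_\tau$. As $J$ lies in both $I_\sigma$ and $I_\tau$, (F2) and \eqref{norm} give $\|Q_\tau-Q_\sigma\|_{\hat L}>R_n$. On the other hand, every member of $\I_\sigma\cup\I_\tau$ that meets $L$ contains $\hat L$. So $F_\sigma$ and $F_\tau$ are constant on each half $L'$ of $L$. By Lemma~\ref{vdc},
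\[
\Big|\int_{L'}e^{i(Q_\tau-Q_\sigma)}\Big|\lesssim|\hat L|\,R_n^{-1/d}=4\cdot2^{-n}|L'| .
\]
Summing over all $L'$ proves \eqref{sep}.

From \eqref{sep} and (F3) we obtain
\[
\Big\|\sum_\tau e^{iQ_\tau}F_\tau\Big\|_2^2\lesssim\Sigma+2^{-n}\int\Big(\sum_\tau|F_\tau|\Big)^2\le3\Sigma .
\]
By \eqref{sigma}, $\Sigma\lesssim\|f\|_2\,\Sigma^{1/2}$, as required.
\end{proof}

\begin{proof}[\bf Proof of Proposition~\ref{p2}]
Let $x\in E_\tau$, and let $J_0$ be the largest interval of $S''(x)$. For $y\in I\in S''(x)$, (F1) and \eqref{norm} give
\[
\big|e^{iQ_x(y)}-e^{i(Q_x-Q_\tau)(x)}e^{iQ_\tau(y)}\big|\le\|Q_x-Q_\tau\|_I\le2^{-n}\frac{|I|}{|J_0|}.
\]
Since $|h_I(x)k_I(y)|\le|I|^{-1}$, summing the geometric series yields
\[
\Big|\sum_{I\in S''(x)}T_If(x)\Big|\le|V_\tau(x)|+2^{1-n}Mf(x).
\]
Square, integrate over the disjoint sets $E_\tau$, and apply Lemmas~\ref{tree} and~\ref{bessel}.
\end{proof}

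\section{\bf Remarks}

1) The proof of Theorem~\ref{dyadic} uses the seminorms $\|\cdot\|_I$ only through \eqref{norm} and Lemma~\ref{vdc}. In particular it never covers a large ball of phases by small ones, so nothing like the doubling condition on the space of phases in \cite{BDJST} is needed.

2) Since linear phases are allowed, Theorem~\ref{main} contains Carleson's weak $L^2$ estimate. We have not pursued the strong $L^p$ bounds for $1<p<\infty$, or more general kernels; for these see \cite{L2} and \cite{ZK}.

\end{document}
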